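\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Self-similarity for linear and metabelian groups:\\ embedding and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finitely generated linear group, and every finitely generated metabelian group, embeds in a finitely presented self-similar group. We also prove that no algorithm decides whether a finitely generated metabelian group $A \rtimes Q$ is self-similar, even when it is torsion-free and $A$ has Krull dimension 2.
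\end{abstract}

\section{Introduction}

A group is self-similar if it acts faithfully on a regular rooted tree so that all states of its elements belong to the group. It is transitive self-similar if, in addition, the action on the first level is transitive. Besides the torsion groups of Grigorchuk and of Gupta and Sidki, many classical groups are self-similar, for instance $\Z^n \rtimes GL_n(\Z)$ \cite{BS}. Kapovich studied the property for lattices in semisimple Lie groups \cite{Kap}, and Mathieu characterised its transitive form for finitely generated torsion-free nilpotent groups \cite{Mat}.

Consider a finitely generated group $A \rtimes Q$ with $A$ and $Q$ abelian and $C_Q(A)=1$. The Krull dimension of $A$ is that of the ring $\Z Q/ann_{\Z Q}(A)$. Kochloukova and Sidki proved that in Krull dimension 1 the group is always transitive self-similar \cite[Thm.~C]{KS}. Krull dimension 2 is different. The group $\Z \wr \Z$ is self-similar \cite{DSS} but not transitive self-similar \cite{DS}. Kochloukova and de Sousa Luiz found finitely presented examples that are not self-similar at all \cite{KL}, among them $\Z[x^{\pm 1}, 1/(x+1)] \rtimes \Z^2$.

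Two problems lie behind \cite{KL}. One is to embed $\Z \wr \Z$ in a finitely presented self-similar group; Dantas asked for a metabelian one, and it is conjectured in \cite{KL} that no metabelian one exists. The other is Sidki's question whether the finitely generated self-similar metabelian groups can be classified.

Our first result shows that, when the larger group need not be metabelian, the embedding problem has a solution for all finitely generated metabelian groups and all finitely generated linear groups.

\medskip
{\bf Theorem A} {\it Let $G$ be a finitely generated subgroup of a direct product of finitely many linear groups, over arbitrary fields. Then $G$ embeds in a finitely presented transitive self-similar group. In particular this holds for every finitely generated linear group and for every finitely generated metabelian group.}

\medskip
{\bf Corollary} {\it Every finitely presented linear or metabelian group is a direct factor of a finitely presented self-similar group.}

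\medskip
The corollary applies to all the non self-similar groups of \cite{KL}. The closest earlier result is due to Zaremsky \cite{Z}, who embedded the finitely generated subgroups of $GL_n(\Q)$ in finitely presented self-similar groups. His construction, like that of \cite[Thm.~B]{KS} over $\F_p[x]$, needs a principal ideal of finite index in the ring of coefficients. For a commutative Noetherian domain this forces Krull dimension at most 1, whereas Theorem A allows any transcendence degree.

Zaremsky also proved that finitely presented self-similar groups embed in finitely presented simple groups. So Theorem A gives an explicit proof of the Boone--Higman conjecture for linear groups. That conjecture has recently been proved in general \cite{OA}, but this does not yield Theorem A, since self-similar groups are residually finite.

Our second result answers Sidki's question in the negative, if a classification is to provide a criterion that can be checked on a given group.

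\medskip
{\bf Theorem B} {\it From a polynomial $P \in \Z[X_1, \ldots, X_r]$, $r \geq 1$, one can compute a finite presentation of a module $A$ over $\Z Q$, where $Q \simeq \Z^{6r+3}$, such that for $G_P = A \rtimes Q$:

1) $A$ is $\Z$-torsion-free of Krull dimension 2 and $C_Q(A) = 1$;

2) $G_P$ is self-similar if and only if $P$ has a zero in $\Z^r$;

3) $G_P \wr C_3$ is transitive self-similar if and only if $P$ has a zero in $\Z^r$.

Consequently no algorithm decides whether a finitely generated torsion-free split metabelian group is self-similar.}

\medskip
By \cite[Thm.~C]{KS} the Krull dimension in Theorem B cannot be lowered to 1. The groups $G_P$ are specified by module presentations. We make no claim about the decision problem for finitely presented metabelian groups, or for transitive self-similarity of metabelian groups. We also do not treat the conjecture of \cite{KL}.

For Theorem A we use Noether normalization to move $G$ into $SL_N(R)$ for a polynomial ring $R$. The finite presentability of these groups for large $N$ is classical. We show that they are self-similar: one endomorphism of $R$ moves an integral point along a Zariski dense orbit, and one virtual endomorphism detects the values at that point. The idea of combining endomorphisms with a single proper virtual endomorphism appears in the treatment of $\Z^l \wr \Z^d$ in \cite{DSS}.

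The encoding of Diophantine equations in group homomorphisms goes back to Roman'kov \cite{Rom} and Remeslennikov \cite{Rem}. The new difficulty in Theorem B is that a homomorphism defined only on a subgroup of finite index has rational exponents, so a direct encoding sees rational solutions. We recover integrality by making each unknown occur twice: as the coefficient of a nilpotent operator, and as the exponent of a prime in a number that is forced to be rational.

Sections \ref{prelim1} and \ref{prelim2} contain preliminaries, and Theorem A is proved in Section \ref{proofA}. The groups $G_P$ are built in Section \ref{construction}. The core of Theorem B is Theorem \ref{technical}, from which it is deduced in Section \ref{proofB}. In Section \ref{examples} we show that the main example of \cite{KL} embeds in the finitely presented self-similar group $SL_5(\Z[y])$.

\section{Preliminaries on virtual endomorphisms} \label{prelim1}

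By a virtual endomorphism of $G$ we mean a homomorphism into $G$ from a subgroup of finite index. A finite family $f_i : H_i \to G$ of virtual endomorphisms is called {\it simple} if the only normal subgroup $K$ of $G$ with $K \subseteq H_i$ and $f_i(K) \subseteq K$ for all $i$ is the trivial one.

\begin{theorem} \cite{NS}, \cite[Prop.~A]{DSS} \label{criterion}
A group $G$ is self-similar if and only if it has a simple family $f_i : H_i \to G$. Such a family gives an action on the tree of degree $\sum_i [G : H_i]$, with one orbit on the first level for each $i$. The group is transitive self-similar if and only if it has a simple family with one member.
\end{theorem}

Part c) of the next lemma is \cite[Thm.~B]{DSS}; we include its short proof.

\begin{lemma} \label{closure}
a) A direct product of two self-similar groups is self-similar.

b) If $G$ embeds in a self-similar group $\Gamma$, then $G \times \Gamma$ is self-similar.

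c) If $\Gamma$ has a simple family with $k$ members, then $\Gamma \wr C_k$ is transitive self-similar.
\end{lemma}

\begin{proof}
Let $\{f_i\}$ be a simple family of $\Gamma$ and let $G$ be any group. Consider the virtual endomorphisms $(g,\gamma) \mapsto (1, f_i(\gamma))$ of $G \times \Gamma$. If a normal subgroup $K$ lies in their domains and is invariant under them, then its projection to $\Gamma$ is normal and invariant under the $f_i$, hence trivial. Doing this for both factors proves a). For b) we add the endomorphism $(g,\gamma) \mapsto (1, \iota(g))$, where $\iota : G \to \Gamma$ is an embedding. It forces the projection of $K$ to $G$ to be trivial as well.

For c) take $f = f_1 \times \cdots \times f_k$ on $H_1 \times \cdots \times H_k \leq \Gamma^k$. Let $K$ be an $f$-invariant subgroup of this domain that is normal in $\Gamma \wr C_k$. Its $k$ projections to $\Gamma$ coincide. They form a normal subgroup that lies in every $H_i$ and is invariant under every $f_i$. Hence $K = 1$.
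\end{proof}

\section{Preliminaries on $K$-theory and commutative algebra} \label{prelim2}

\subsection{Finite presentability}
We write $E_N(R)$ for the elementary group and $St_N(R)$ for the Steinberg group of a ring $R$.

\begin{theorem} \label{Ktheory}
Let $R$ be a finitely generated commutative ring of Krull dimension $\delta \geq 1$ and let $N \geq \delta + 3$.

a) {\rm \cite{RS}, \cite[Thm.~3]{KM}} The group $St_N(R)$ is finitely presented.

b) {\rm \cite{Vas}, \cite{vdK}} The natural maps $GL_N(R)/E_N(R) \to K_1(R)$ and $Ker(St_N(R) \to E_N(R)) \to K_2(R)$ are bijective.

c) {\rm \cite{Qu}} If $R$ is regular, then $K_i(R) \simeq K_i(R[y])$ for all $i$.
\end{theorem}

From now until the end of Section \ref{proofA}, $\OO$ is one of the rings $\Z[1/m]$ or $\F_p[x]$.

\begin{lemma} \label{fp}
Let $R = \OO[y_1, \ldots, y_d]$ and $N \geq d+4$. Then $SL_N(R)$ is finitely presented.
\end{lemma}

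\begin{proof}
By Theorem \ref{Ktheory} c), $R$ has the same $K$-groups as $\Z[1/m]$ or $\F_p$. Both rings have trivial $SK_1$. Moreover $K_2(\F_p) = 0$, and $K_2(\Z[1/m])$ is finite by the exact sequence $K_2(\Z) \to K_2(\Z[1/m]) \to \oplus_{p | m} \F_p^{\times}$ and the equality $K_2(\Z) = \Z/2\Z$; see \cite{Mil}, \cite{Qu}. Since $R$ has Krull dimension $d+1$, part b) shows that $SL_N(R) = E_N(R)$ is the quotient of $St_N(R)$ by a finite subgroup. Now apply part a).
\end{proof}

\subsection{Matrices over polynomial rings}
The change of variables below is Nagata's, from the proof of Noether normalization \cite[Lemma~13.2]{E}.

\begin{lemma} \label{poly}
Every finitely generated linear group $G$ embeds in $GL_n(\OO[y_1, \ldots, y_d])$ for some $n$, $d$ and $\OO$.
\end{lemma}

\begin{proof}
The matrix entries of $G$ lie in a finitely generated field. This field is a finite extension of some $k(x_1, \ldots, x_d)$, where $k$ is the prime field. By restriction of scalars $G$ embeds in $GL_a(k(x_1, \ldots, x_d))$ for some $a$. Since $G$ is finitely generated, its image lies in $GL_a(B)$, where
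$$B = k[x_1, \ldots, x_d, 1/h] = k[x_1, \ldots, x_d, z]/(zh-1)$$
for some non-zero polynomial $h$.

Choose an integer $e > \max\{1, \deg h\}$ and put $y_i = x_i - z^{e^i}$. In the variables $y_1, \ldots, y_d, z$, distinct monomials of $h$ have distinct degrees in $z$. So $zh - 1$ has positive degree in $z$ and leading coefficient in $k^{\times}$. Thus $B$ is a free module of finite rank $b$ over the polynomial ring $k[y_1, \ldots, y_d]$, and $G$ embeds in $GL_{ab}(k[y_1, \ldots, y_d])$.

If $k = \F_p$ we enlarge $k$ to $\F_p[x]$. If $k = \Q$, the generators of $G$ and their inverses involve only finitely many denominators, and we invert these.
\end{proof}

\begin{theorem} \cite{W} \label{Wehrfritz}
Every finitely generated metabelian group embeds in a direct product of finitely many linear groups.
\end{theorem}

\section{The proof of Theorem A} \label{proofA}

\begin{proposition} \label{SL}
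Let $R = \OO[y_1, \ldots, y_d]$ and $N \geq 3$, and assume that $1$ is the only $N$-th root of unity in $\OO$. Then $SL_N(R)$ has a simple family with two members.
\end{proposition}

\begin{proof}
Choose pairwise non-associate primes $c_1, \ldots, c_d$ of $\OO$. Define $\OO$-algebra homomorphisms
$$\sigma : R \to R, \quad y_i \mapsto c_i y_i, \qquad \epsilon : R \to \OO, \quad y_i \mapsto 1.$$
For $h = \sum_{\alpha} h_{\alpha} y^{\alpha}$ we have $\epsilon \sigma^k(h) = \sum_{\alpha} h_{\alpha} (c^{\alpha})^k$. The elements $c^{\alpha}$ are pairwise distinct, so the Vandermonde determinant gives
\begin{equation} \label{dense}
\cap_{k \geq 0} Ker(\epsilon \sigma^k) = 0.
\end{equation}
We apply $\sigma$ and $\epsilon$ to matrices entry by entry. The first member of the family is the endomorphism $\sigma$ of $SL_N(R)$.

For the second member fix a prime $\pi$ of $\OO$, put $\Delta = diag(\pi, 1, \ldots, 1)$ and set
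$$H = \{ g \in SL_N(R) \ | \ \epsilon(g_{1j}) \in \pi \OO \hbox{ for all } j > 1 \}, \qquad f(g) = \Delta^{-1} \epsilon(g) \Delta.$$
The set $H$ is the preimage of a parabolic subgroup of the finite group $SL_N(\OO/\pi\OO)$, so it is a subgroup of finite index. The map $f$ is a homomorphism from $H$ to $SL_N(\OO) \leq SL_N(R)$.

Let $K \subseteq H$ be a normal subgroup of $SL_N(R)$ invariant under $\sigma$ and $f$. Let $g \in K$ and $j > 1$. For every $k \geq 1$ the matrix $f^k(g) = \Delta^{-k} \epsilon(g) \Delta^k$ has entries in $\OO$, and its $(1,j)$ entry is $\pi^{-k} \epsilon(g_{1j})$. Hence $\epsilon(g_{1j}) = 0$. The same holds for each $\sigma^k(g) \in K$, so $g_{1j} = 0$ by (\ref{dense}).

Conjugating by signed permutation matrices, we see that all elements of $K$ are diagonal. Conjugating by elementary matrices, we see that they are scalar. A scalar matrix in $SL_N(R)$ is given by an $N$-th root of unity in $\OO$, so $K = 1$.
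\end{proof}

{\it Proof of Theorem A.} Let $G$ be a finitely generated subgroup of a product of $k$ linear groups. By Lemma \ref{poly} its projection to the $j$-th factor embeds in $GL_{n_j}(R_j)$, where $R_j = \OO_j[y_1, \ldots, y_{d_j}]$. The ring $\OO_j$ has finitely many roots of unity. So we can choose a prime $N_j > \max\{n_j, d_j + 3\}$ for which $1$ is the only $N_j$-th root of unity in $\OO_j$. The map $g \mapsto diag(g, \det(g)^{-1}, 1, \ldots, 1)$ embeds $GL_{n_j}(R_j)$ in $SL_{N_j}(R_j)$. Hence $G$ embeds in
$$\Gamma = SL_{N_1}(R_1) \times \cdots \times SL_{N_k}(R_k).$$
This group is finitely presented by Lemma \ref{fp}. It is self-similar by Proposition \ref{SL} and Lemma \ref{closure} a). By Lemma \ref{closure} c), some $\Gamma \wr C_l$ is transitive self-similar, and it is finitely presented because $\Gamma$ is. The statement about metabelian groups follows from Theorem \ref{Wehrfritz}. \qed

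The Corollary follows from Theorem A and Lemma \ref{closure} b).

\section{A metabelian group attached to a polynomial} \label{construction}

Fix $P \in \Z[X_1, \ldots, X_r]$ and an integer $D \geq \max\{1, \deg P\}$. Let $p_1, \ldots, p_r$ be the first $r$ odd primes. In Sections \ref{construction} to \ref{proofB} we set
$$\OO = \Z[(2 p_1 \cdots p_r)^{-1}].$$
All operators act on the right.

\subsection{Zeros as eigenvalues}
Let $\mathcal{P}_j$ be the module of polynomials of degree at most $j$ in $\OO[X_1, \ldots, X_r]$. Put
$$Z = \{ m \in Hom_{\OO}(\mathcal{P}_D, \OO) \ | \ m(P) = 0 \}, \qquad Y = Hom_{\OO}(\mathcal{P}_{D-1}, \OO).$$
These are free $\OO$-modules of finite rank and $Z \neq 0$. Define linear maps $T_0, T_1, \ldots, T_r : Z \to Y$ by
$$T_0(m)(h) = m(h), \qquad T_i(m)(h) = m(X_i h) \quad (1 \leq i \leq r).$$

\begin{lemma} \label{eigen}
Let $n = (n_1, \ldots, n_r) \in \Z^r$ and consider the conditions
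\begin{equation} \label{pencil}
T_0(m) \neq 0, \qquad T_i(m) = n_i T_0(m) \quad (1 \leq i \leq r).
\end{equation}
If $P(n) = 0$, then some $m \in Z$ satisfies (\ref{pencil}). If some $m \in Z \otimes \C$ satisfies (\ref{pencil}), then $P(n) = 0$.
\end{lemma}

\begin{proof}
For the first statement let $m$ be evaluation at $n$. For the second, induction on the degree gives $m(h) = m(1) h(n)$ for all $h \in \mathcal{P}_D$. As $m \neq 0$ we have $m(1) \neq 0$, and then $m(P) = 0$ gives $P(n) = 0$.
\end{proof}

\subsection{Two modules}
Let $\Lambda$ be the commutative $\OO$-algebra with generators $\ell_1, \ldots, \ell_r, u_1, \ldots, u_r$ and relations
$$\ell_i^2 = u_i^3 = 0, \qquad \ell_i \ell_j = \ell_i u_j = u_i u_j = 0, \qquad \ell_i u_i^2 = \ell_j u_j^2 \qquad (i \neq j).$$
Write $s$ for the common value of the $\ell_i u_i^2$. Give the generators degree 1. Then $\Lambda$ is a free $\OO$-module with the following basis, listed by degree from 0 to 3:
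$$1; \qquad \ell_i, \ u_i; \qquad \ell_i u_i, \ u_i^2; \qquad s.$$

The first module, with its distinguished submodule and operators, is
$$A_1 = \Lambda[x^{\pm 1}], \qquad S = \OO[x^{\pm 1}] s, \qquad \omega_i = x u_i^2,$$
where $x$ has degree 0.

For the second module regard $Y$ as a $\Lambda$-module in degree 3, killed by all $\ell_i$ and $u_i$. Set
$$A_2 = \big( (Z \otimes_{\OO} \Lambda) \oplus Y \big) / \{ m \otimes s - T_0(m) \ | \ m \in Z \}.$$
This is a graded $\Lambda$-module, free of finite rank over $\OO$. Its component of degree 0 is $Z$ and its component of degree 3 is $Y$. If $b \in A_2$ has component $b_0$ in degree 0, then $bs = T_0(b_0)$. Define operators on $A_2$ by
$$b \tau_i = T_i(b_0), \qquad \omega_i = u_i^2 + \tau_i.$$
The $\tau_i$ are $\Lambda$-linear of degree 3 and commute with each other.

On both modules every operator of degree greater than 3 is zero. For $e \in \{1,2\}$ let $L$ be the $\Q$-span of the operators $u_j$ and $\omega_j$, $1 \leq j \leq r$, on $A_e \otimes \Q$. The relations of $\Lambda$ give
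\begin{equation} \label{Lrel}
\omega_j L = 0, \qquad u_j^2 L = 0.
\end{equation}

\subsection{The group}
Let $Q_1$ be free abelian with basis $t, \xi, z_i, v_i, w_i$, where $1 \leq i \leq r$. Let $Q_2$ be a second free abelian group, with basis also denoted by $t, z_i, v_i, w_i$. The group $Q_e$ acts on $A_e$ by the commuting operators
$$t \mapsto 2, \qquad \xi \mapsto x, \qquad z_i \mapsto p_i(1 + \ell_i), \qquad v_i \mapsto 1 + u_i + u_i^2/2, \qquad w_i \mapsto 1 + \omega_i.$$
Thus $q = t^k \xi^j \prod_i z_i^{a_i} v_i^{b_i} w_i^{c_i}$, with $j = 0$ when $e = 2$, acts as $\chi(q) \exp \nu(q)$, where
\begin{equation} \label{Jordan}
\chi(q) = 2^k x^j \prod_i p_i^{a_i}, \qquad \nu(q) = \sum_i (a_i \ell_i + b_i u_i + c_i \omega_i).
\end{equation}
The exponent of $p_i$ in $\chi(q)$ equals the coefficient of $\ell_i$ in $\nu(q)$; this is the source of integrality. We define
$$G_e = A_e \rtimes Q_e, \qquad A = A_1 \oplus A_2, \qquad Q = Q_1 \times Q_2, \qquad G_P = G_1 \times G_2 = A \rtimes Q.$$

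\begin{lemma} \label{basic}
a) $A$ is $\Z$-torsion-free of Krull dimension 2, $C_Q(A) = 1$, and a finite presentation of the $\Z Q$-module $A$ can be computed from $P$.

b) Every non-zero $\Z Q_1$-submodule of $A_1$ meets $S$ non-trivially.
\end{lemma}

\begin{proof}
On $A_e$ we have
$$1/2 = t^{-1}, \qquad 1/p_i = 2 z_i^{-1} - p_i z_i^{-2}, \qquad \ell_i = z_i/p_i - 1, \qquad u_i = (v_i - 1) - (v_i - 1)^2/2.$$
So the image of $\Z Q_1$ in $End(A_1)$ is the ring $\Lambda[x^{\pm 1}]$, of Krull dimension 2. The image of $\Z Q_2$ in $End(A_2)$ is a finite $\OO$-algebra, of Krull dimension 1. Clearly $A$ is torsion-free. If $q \in Q_e$ acts trivially, then $\chi(q) = 1$ and $\nu(q) = 0$, so $q = 1$ by (\ref{Jordan}).

To present $A_e$, take as generators a basis over $\OO[x^{\pm 1}]$ if $e=1$, and over $\OO$ if $e=2$. Impose that $t - 2$ and all $(z_i - p_i)^2$ kill the generators. By the formulas above this makes the presented module a module over $\OO[x^{\pm 1}]$, respectively $\OO$. Then add the relations that express in this basis the action of the generators of $Q_e$ and of their inverses. Letting each factor of $Q$ act trivially on the other summand gives a presentation of $A$.

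For b), a submodule of $A_1$ is an ideal. In a non-zero element of it choose a basis element of $\Lambda$ of least degree that occurs with a non-zero coefficient $h \in \OO[x^{\pm 1}]$. Multiply by its partner under the pairing $1 \leftrightarrow s$, $\ell_i \leftrightarrow u_i^2$, $u_i \leftrightarrow \ell_i u_i$. The result is $hs$.
\end{proof}

\section{The main technical result}

Put $V_e = A_e \otimes_{\Z} \C$. We write $Q_1^N$ for the subgroup of $N$-th powers in $Q_1$.

\begin{theorem} \label{technical}
Let $e \in \{1,2\}$ and $N \geq 1$. Let $\phi : Q_1^N \to Q_e$ be a homomorphism and let $\theta : V_1 \to V_e$ be a $\C$-linear map such that
$$\theta(aq) = \theta(a) \phi(q) \quad \hbox{for } a \in V_1, \ q \in Q_1^N.$$
Assume that $\theta(S) \neq 0$.

a) If $e = 1$, then $\theta(S) \subseteq S \otimes \C$ and the exponent of $x$ in $\chi(\phi(\xi^N))$ is not zero.

b) If $e = 2$, then $P$ has a zero in $\Z^r$.
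\end{theorem}

\begin{proof}
{\bf Step 1.} Let $q$ be one of $z_i^N, v_i^N, w_i^N$. Then $\chi(q)$ is a rational number and $(q - \chi(q))^4 = 0$ on $V_1$. So $(\phi(q) - \chi(q))^4$ kills $\theta(V_1) \neq 0$. The operator $\phi(q) - \chi(q)$ multiplies the lowest homogeneous component of a vector by $\chi(\phi(q)) - \chi(q)$. It would therefore be injective on $V_e$ if this difference were not zero. Hence $\chi(\phi(q)) = \chi(q)$.

Now $\nu(q) = \log(q/\chi(q))$ is a polynomial in $q$, namely the logarithmic series truncated after the cubic term. The same polynomial in $\phi(q)$ gives $\nu(\phi(q))$. Thus $\theta(a \nu(q)) = \theta(a) \nu(\phi(q))$. By (\ref{Jordan}), the value $\chi(\phi(q))$ determines the coefficients of the $\ell_j$ in $\nu(\phi(q))$. After dividing by $N$ we obtain operators
$$\ell_i' \in \ell_i + L, \qquad u_i' \in L, \qquad \omega_i' \in L$$
on $V_e$ such that for all $a \in V_1$
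\begin{equation} \label{primes}
\theta(a \ell_i) = \theta(a) \ell_i', \qquad \theta(a u_i) = \theta(a) u_i', \qquad \theta(a x u_i^2) = \theta(a) \omega_i'.
\end{equation}

{\bf Step 2.} Let $\alpha_{ij} \in \Q$ be the coefficient of $u_j$ in $u_i'$. By (\ref{Lrel}) we have $(u_i')^2 = \sum_j \alpha_{ij}^2 u_j^2$ and $\ell_j' (u_i')^2 = \alpha_{ij}^2 s$. So (\ref{primes}) gives
$$\theta(a \ell_j u_i^2) = \alpha_{ij}^2 \, \theta(a) s \quad \hbox{for all } a \in V_1.$$
For $j = i$ this reads
\begin{equation} \label{socle}
\theta(as) = \alpha_{ii}^2 \, \theta(a) s.
\end{equation}
When $e = 1$ this proves that $\theta(S) \subseteq S \otimes \C$.

Choose $a$ with $\theta(as) \neq 0$. Then $\alpha_{ii} \neq 0$ and $\theta(a) s \neq 0$. For $j \neq i$ we have $\ell_j u_i^2 = 0$, hence $\alpha_{ij} = 0$. Therefore
$$(u_i')^2 = \alpha_i u_i^2, \quad \hbox{where } \alpha_i = \alpha_{ii}^2 \in \Q^{\times}.$$

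{\bf Step 3.} Assume from now on that $c = \chi(\phi(\xi^N))$ is a rational number. This is automatic for $e = 2$, and for $e = 1$ we shall reach a contradiction. Let $N n_i$ be the exponent of $p_i$ in $c$, so that $n_i \in \Q$. By (\ref{Jordan})
$$\phi(\xi^N) = c \exp(N \lambda), \quad \hbox{where } \lambda \in \sum_j n_j \ell_j + L.$$
Since $(\phi(\xi^N) - c)^4 = 0$, the map $\theta$ vanishes on the ideal $J = (x^N - c)^4 V_1$.

By the Chinese remainder theorem we can write $1 = \sum_{\beta} e_{\beta}$ in $\C[x]$, where $\beta$ runs over the complex $N$-th roots of $c$ and $(x^N - c)^4$ divides $e_{\beta}(x - \beta)^4$. Replacing $a$ by a suitable $a e_{\beta}$, we obtain a root $\beta$ and an element $a \in V_1$ with
$$\theta(as) \neq 0, \qquad a(x - \beta)^4 \in J.$$
Put $b = \theta(a)$. By (\ref{socle}) we have $bs \neq 0$.

Consider the polynomial $F(U) = \beta \sum_{j=0}^{3} \binom{1/N}{j} (U/c - 1)^j$. It satisfies $F(x^N) \equiv x$ modulo $(x - \beta)^4$, and $F(\phi(\xi^N)) = \beta \exp \lambda$. Hence
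$$\theta(a x u_i^2) = \theta(a u_i^2 F(x^N)) = b \, (u_i')^2 \beta \exp \lambda.$$
By (\ref{Lrel}) we have $u_i^2 \lambda = n_i s$ and $u_i^2 \lambda^2 = 0$. Together with (\ref{primes}) and Step 2 this gives
\begin{equation} \label{key}
b \, \omega_i' = \alpha_i \beta \, b (u_i^2 + n_i s) \quad \hbox{for } 1 \leq i \leq r.
\end{equation}

{\bf Step 4.} Fix $i$ and write $\omega_i' = \sum_j (\gamma_j u_j + \mu_j \omega_j)$ with $\gamma_j, \mu_j \in \Q$. Multiplying (\ref{key}) by $\ell_j u_j$ gives $\gamma_j \, bs = 0$. So all $\gamma_j$ vanish.

Suppose that $e = 1$. Multiplying (\ref{key}) by $\ell_i$ gives $(\mu_i x - \alpha_i \beta) \, bs = 0$. This is impossible, because $V_1$ is a free $\C[x^{\pm 1}]$-module, $bs \neq 0$ and $\alpha_i \beta \neq 0$. This proves a).

Suppose that $e = 2$. Multiplying (\ref{key}) by $\ell_j$ gives $\mu_j = 0$ for $j \neq i$, and $\mu_i = \alpha_i \beta$. In particular $\beta$ is rational. Since $\beta^N = c$, each $n_j$ is the exponent of $p_j$ in $\beta$, so $n = (n_1, \ldots, n_r) \in \Z^r$.

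Equation (\ref{key}) now becomes $b(u_i^2 + \tau_i) = b(u_i^2 + n_i s)$, that is, $b \tau_i = n_i \, bs$. Let $m \in Z \otimes \C$ be the component of $b$ in degree 0. Then $T_0(m) = bs \neq 0$ and $T_i(m) = n_i T_0(m)$ for every $i$. By Lemma \ref{eigen}, $P(n) = 0$. This proves b).
\end{proof}

\section{The proof of Theorem B} \label{proofB}

\begin{proposition} \label{yes}
If $P$ has a zero $n \in \Z^r$, then $G_P$ has a simple family with three members.
\end{proposition}

\begin{proof}
Choose $m \in Z$ satisfying (\ref{pencil}) and put $\beta = \prod_i p_i^{n_i}$. Let $\psi : A_1 \to \Lambda$ be the $\Lambda$-algebra homomorphism that sends $x$ to
$$\prod_i \big(p_i(1 + \ell_i)\big)^{n_i} = \beta \Big(1 + \sum_i n_i \ell_i \Big).$$
Define $\theta : A_1 \to A_2$ by $\theta(a) = m \otimes \psi(a)$. By (\ref{pencil}), the operators $\tau_i$ and $n_i s$ agree on the image of $\theta$. Since $\psi(x u_i^2) = \beta(u_i^2 + n_i s)$, we obtain
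$$\theta(a \omega_i) = \beta \, \theta(a) \omega_i.$$
Let $k$ be the denominator of $\beta$ and let $Q_1' = \langle t, \xi, z_i, v_i, w_i^k \ | \ 1 \leq i \leq r \rangle$. Then $\theta$ is equivariant for the homomorphism $Q_1' \to Q_2$ given by
$$t \mapsto t, \qquad z_i \mapsto z_i, \qquad v_i \mapsto v_i, \qquad w_i^k \mapsto w_i^{k \beta}, \qquad \xi \mapsto \prod_i z_i^{n_i}.$$
This defines a virtual endomorphism $f_1 : (A_1 \rtimes Q_1') \times G_2 \to G_2$ that is trivial on $G_2$.

Let $f_2 : G_P \to G_1$ be trivial on $G_2$, and on $A_1$ let it be the $\Lambda$-algebra automorphism $x \mapsto 2x$. On $Q_1$ let it send $\xi$ to $t \xi$ and $w_i$ to $w_i^2$, and fix the other generators. This is a homomorphism because $1 + 2 x u_i^2 = (1 + x u_i^2)^2$.

Finally choose a prime number $\pi$ that is not a unit of $\OO$. Let $f_3 : G_1 \times (\pi A_2 \rtimes Q_2) \to G_2$ be trivial on $G_1$, division by $\pi$ on $\pi A_2$, and the identity on $Q_2$. Its domain has finite index since $A_2$ has finite rank over $\OO$.

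Let $K$ be a normal subgroup of $G_P$ that lies in the three domains and is invariant under the three maps. For $t \in Q_1$, the operator $t - 1$ is the projection of $A$ onto $A_1$. So $K \cap A = J_1 \oplus J_2$, where $J_e$ is a submodule of $A_e$. Iterating $f_3$ gives $J_2 \subseteq \cap_j \pi^j A_2 = 0$.

If $J_1 \neq 0$, then by Lemma \ref{basic} b) it contains $h(x) s$ for some non-zero $h \in \OO[x^{\pm 1}]$. For every $j \geq 0$ we have
$$f_1 f_2^j (h(x) s) = h(2^j \beta) \, T_0(m) \in J_2 = 0.$$
Then $h$ has infinitely many roots, a contradiction. So $K \cap A = 1$. Hence $K$ centralizes $A$, and $C_Q(A) = 1$ gives $K = 1$.
\end{proof}

In the other direction we exhibit an invariant group of multiples, as Dantas and Sidki did for wreath products \cite{DS}.

\begin{proposition} \label{no}
Suppose that $P$ has no zero in $\Z^r$ and let $f : H \to G_P$ be a virtual endomorphism. Then there is $N \geq 1$ such that, for every positive multiple $M$ of $N$, we have $MS \subseteq H$ and $f(MS) \subseteq MS$.
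\end{proposition}

\begin{proof}
Choose $N$ such that $g^N \in H$ for all $g \in G_P$, and put $A_0 = A_1 \cap H$. For $a \in A_0$ and $t \in Q_1$, the element $(2^N - 1)a = [a, t^N]$ is a commutator in $H$, so its image lies in $A$. Since $G_P/A$ is torsion-free, $f(A_0) \subseteq A$.

Extend $f|_{A_0}$ to a $\C$-linear map $(\theta_1, \theta_2) : V_1 \to V_1 \oplus V_2$. Let $\phi_e : Q_1^N \to Q_e$ be $f$ followed by the projection onto $Q_e$. As $A$ is abelian, $\theta_e(aq) = \theta_e(a) \phi_e(q)$ for $a \in V_1$ and $q \in Q_1^N$. By Theorem \ref{technical} b) we have $\theta_2(S) = 0$.

\medskip
{\bf Claim.} $\theta_1(S) \subseteq S$.

{\bf Proof of the Claim.} We may assume that $\theta_1(S) \neq 0$. The map $\theta_1$ sends $A_1$ into $A_1 \otimes \Q$ and $A_0$ into $A_1$. By Theorem \ref{technical} a) it therefore sends $S$ into $S \otimes \Q$ and $S \cap H$ into $S$. Since $S \cap H$ has finite index in $S$, the image $E$ of $\theta_1(S)$ in
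$$(S \otimes \Q)/S \simeq (\Q/\OO)[x^{\pm 1}]$$
is finite. The group $E$ is invariant under $\phi_1(\xi^N)$. By Theorem \ref{technical} a) this element acts here as multiplication by $c x^j$, with $c \in \OO^{\times}$ and $j \neq 0$. Its powers shift the support of a non-zero Laurent polynomial to infinitely many different positions. Hence $E = 0$, which proves the Claim.

\medskip
If $N$ divides $M$, then $MS \subseteq A_0$ and $f(MS) = M \theta_1(S) \subseteq MS$.
\end{proof}

{\it Proof of Theorem B.} Part 1) and the computability statement are Lemma \ref{basic} a).

If $P$ has a zero in $\Z^r$, then $G_P$ is self-similar by Proposition \ref{yes}, and $G_P \wr C_3$ is transitive self-similar by Lemma \ref{closure} c).

Suppose that $P$ has no zero in $\Z^r$. Given finitely many virtual endomorphisms of $G_P$, let $M$ be a common multiple of the integers provided by Proposition \ref{no}. Then $MS$ is a non-trivial normal subgroup that lies in all the domains and is invariant under all the maps. By Theorem \ref{criterion}, $G_P$ is not self-similar.

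Now let $f$ be a virtual endomorphism of $G_P \wr C_3$. Restrict it to the elements of the base group $G_P^3$ that it maps into $G_P^3$. Composing with the three inclusions and the three projections gives nine virtual endomorphisms of $G_P$. Choose $M$ for these as before. Then $(MS)^3$ is a non-trivial normal subgroup of $G_P \wr C_3$ that lies in the domain of $f$ and is $f$-invariant. So $G_P \wr C_3$ is not transitive self-similar. This proves 2) and 3).

The last statement follows from the unsolvability of Hilbert's tenth problem over $\Z$ \cite{Ma}. \qed

\section{Examples} \label{examples}

1) Let $B = \Z[x^{\pm 1}, 1/(x+1)]$ and $G = B \rtimes \Z^2$, where the two generators act as multiplication by $x$ and by $x+1$. This group contains $\Z \wr \Z$, is finitely presented, and is not self-similar \cite{KL}. Put $y = x - 1/(x^2 + x)$. Then
$$B \simeq \Z[y][X]/\big( (X - y) X (X+1) - 1 \big)$$
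is free of rank 3 over $\Z[y]$. Hence
$$\Z \wr \Z \leq G \leq \Z[y]^3 \rtimes GL_3(\Z[y]) \leq GL_4(\Z[y]) \leq SL_5(\Z[y]).$$
The last group is finitely presented by Lemma \ref{fp}. Proposition \ref{SL} with $\pi = 2$ makes it self-similar on the tree of degree $1 + 31 = 32$. By Lemma \ref{closure} b) the group $G \times SL_5(\Z[y])$ is finitely presented and self-similar, although its first factor is not self-similar.

2) Let $r = 1$, so that $p_1 = 3$. For $P = X_1 - 1$ the group $G_P$ is self-similar, and the map $f_1$ of Proposition \ref{yes} specializes $x$ to $3(1 + \ell_1)$. For $P = 2X_1 - 1$ the group $G_P$ is not self-similar, although $P$ has a rational zero. The corresponding specialization would send $x$ to $\sqrt{3}(1 + \ell_1/2)$, and Step 4 of Theorem \ref{technical} excludes this.

\end{document}
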